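\documentclass[a4paper]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Abs}[1]{\Vert #1\Vert}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A short proof of logspace normal forms in Coxeter groups and graph groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Diekert, Kausch, and Lohrey proved that shortlex normal forms in
right-angled Coxeter groups and in graph groups are computable in
logarithmic space. For other Coxeter groups they obtained the length and
the alphabet of the normal form and, in the even case, its Parikh-image.

We give one short proof of all these results. It computes the shortlex
normal form itself in every finitely generated Coxeter group, which answers
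a question of the same authors. The proof has two steps.
1.~The greedy algorithm for the normal form needs only a fixed number of
integer registers, with addition, subtraction, and tests for zero.
2.~Any polynomial time algorithm of this kind can be simulated in logspace,
by running it modulo small primes and taking a majority vote.
\end{abstract}

\section{Introduction}

Lipton and Zalcstein \cite{lz77} showed that finitely generated linear
groups in characteristic zero have a word problem in deterministic
logarithmic space, or \emph{logspace} for short. Their algorithm multiplies
matrices modulo small numbers. It applies to Coxeter groups and to graph
groups (right-angled Artin groups), but it only decides equality. Often one
wants a canonical representative as well, and the usual choice is the
\emph{shortlex normal form}: among the shortest words for a group element,
take the first in lexicographic order.

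For free groups this form is logspace computable \cite{lo07,eeo13}. The
main theorem of Diekert, Kausch, and Lohrey \cite{dkl12} extends this to
all graph groups and all right-angled Coxeter groups. Their proof combines
a confluent rewriting system on Mazurkiewicz traces with an analysis of
the coefficients of roots. It composes one cancelling transducer for each
generator and then sorts the resulting trace. For general Coxeter groups
they compute the geodesic length, the geodesic alphabet and, in the even
case, the Parikh-image. Here they determine signs of algebraic numbers,
using conversion from Chinese remainder representation, a gap theorem for
sums of roots of unity, and logspace approximation of algebraic constants.
They leave open whether the normal form itself can be found in logspace.

A second proof for graph groups and right-angled Coxeter groups is
contained in the work of Diekert and Kausch on graph products \cite{dk16}.
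It uses an induction over amalgamated products, explicit Bass--Serre
theory, and dependence graphs. Kausch's thesis \cite{kausch17} continues
this line and gives bounds in terms of circuit classes; we rely on
\cite{lsw} for an account of it.

In this paper we show that shortlex normal forms are logspace computable in
every Coxeter group (Theorem~\ref{thm:cox}) and in every graph group
(Theorem~\ref{thm:graph}), for every ordering of the generators. The
results of \cite{dkl12} on length, alphabet, and Parikh-image follow by
counting letters (Corollary~\ref{cor:count}). We know of no earlier proof
of Theorem~\ref{thm:cox} for arbitrary Coxeter groups. As in \cite{dkl12},
the group is fixed and is not part of the input.

Instead of cancelling letters in the input, we write the normal form from
left to right, always taking the least letter that leads towards the
target. All we have to remember about the output so far is one matrix.
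The textbook test for the next letter asks for the \emph{sign} of a root,
and signs are lost modulo a prime. We replace it by a count of how often,
and in which direction, the input word crosses the corresponding wall
(Lemma~\ref{lem:cross}). This count needs \emph{equality} tests only.
Therefore the entire algorithm can be run modulo a small prime, and most
primes give the right output (Lemma~\ref{lem:sim}). No traces, rewriting
systems, or numerical approximations occur.

The ingredients are classical; what we add is their combination. Greedy
computation of normal forms and the description of inversions by wall
crossings are standard in Coxeter theory \cite{bb05,hum90}.
Lemma~\ref{lem:sim} is a variant of the fingerprinting method of
\cite{lz77}; related simulations of automata with linear updates appear in
\cite{hmy19}. The passage to graph groups expresses in terms of words a
correspondence due to Davis and Januszkiewicz \cite{dj00}. Apart from
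elementary algebra, the proofs of the two theorems assume only the existence
of the standard geometric representation and Chebyshev's estimate that the
$k$-th prime is $\Oh(k\log k)$.

\section{Notation}\label{sec:not}

Let $\Sigma$ be a finite, linearly ordered alphabet which generates a group
$G$ as a monoid. We use the same symbol for a word and for the group
element it represents. The length of a word $w$ is $|w|$, and $\Abs{w}$ is
the least length of a word equal to $w$ in $G$. The words attaining this
minimum are the \emph{geodesics} for $w$. The lexicographically least of
them is the shortlex normal form $\nf(w)$.

A word $u$ is a \emph{geodesic prefix} for $w$ if some geodesic for $w$
begins with $u$. Equivalently,
\begin{equation}\label{eq:prefix}
  |u| + \Abs{w^{-1}u} = \Abs{w}.
\end{equation}
Since all geodesics for $w$ have the same length, $\nf(w)$ is the result of
the following \emph{greedy rule}. Start with the empty word $u$. As long as
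there is a letter $a$ such that $ua$ is a geodesic prefix for $w$, append
the least such letter to $u$.

A function is \emph{computable in logspace} if it is computed by a
deterministic Turing machine with a read-only input tape, a write-only
output tape, and $\Oh(\log n)$ work space on inputs of length $n$.

\section{Register programs}\label{sec:reg}

A \emph{register program} is a deterministic machine with a finite control,
a two-way read-only input head confined between end markers, a write-only
output tape, and a fixed number of registers. The registers hold integers
of any size and are initially zero. In one step the machine can read the
current input symbol, move its head, print a letter, execute one of
\[
  x := 1, \qquad x := y+z, \qquad x := y-z
\]
for registers $x,y,z$, or branch according to whether $x=0$. There is no
test for $x>0$.

\begin{lemma}\label{lem:sim}
A function computed by a register program in polynomially many steps is
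computable in logspace.
\end{lemma}

\begin{proof}
Let $T=T(n)$ be a polynomial bound on the number of steps, and fix an input
of length $n$. The \emph{run modulo} a prime $p$ is the run of the same
program with registers in $\Z/p\Z$, cut off after $T$ steps.

In the true run every register value has absolute value at most $2^T$.
So a nonzero value has at most $T$ prime divisors. Call $p$ \emph{bad} if
it divides a nonzero value tested during the true run. There are at most
$T$ tests, hence at most $T^2$ bad primes. If $p$ is not bad, then by
induction on the number of steps the run modulo $p$ takes the same branches
as the true run, and so it prints the correct output.

Now do the following for $k=1,\ldots,T$ and for each letter $a$. Count the
primes $p$ among the first $2T^2+1$ for which the run modulo $p$ has $a$ as
its $k$-th output letter, and print $a$ if the count exceeds $T^2$. This
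prints exactly the correct output. The primes have $\Oh(\log n)$ bits by
Chebyshev's estimate and are found by trial division. Thus the counters and
one run modulo $p$ at a time fit into space $\Oh(\log n)$.
\qed
\end{proof}

\section{Coxeter groups}\label{sec:cox}

Let $G$ be the Coxeter group with generators $\Sigma$ and relations
$(ab)^{m_{ab}}=1$. Here $m_{aa}=1$, and
$m_{ab}=m_{ba}\in\{2,3,\ldots,\infty\}$ for $a\neq b$, where $\infty$
stands for no relation. The group is \emph{right-angled} if
$m_{ab}\in\{2,\infty\}$ for all $a\neq b$, and \emph{even} if all these
$m_{ab}$ are even or infinite.

Regard $\Sigma$ as the standard basis of $\R^\Sigma$. Define a symmetric
bilinear form and linear maps $\sigma_a$ by
\[
  \langle a,b\rangle = -\cos(\pi/m_{ab}), \qquad
  \sigma_a(x) = x - 2\langle a,x\rangle\, a ,
\]
with $\pi/\infty=0$. The maps $\sigma_a$ preserve the form and satisfy the
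defining relations of $G$ \cite[Sect.~5.3]{hum90}. So they extend to a
homomorphism $g\mapsto\sigma_g$, the \emph{standard geometric
representation}. A \emph{root} is a vector $\beta=\sigma_g(a)$ with
$g\in G$ and $a\in\Sigma$. It satisfies $\langle\beta,\beta\rangle=1$. We
write $\beta>0$ if all coordinates of $\beta$ are nonnegative, and
$\beta<0$ if $-\beta>0$.

\subsection{Recognizing geodesic prefixes}

The next lemma is the classical positivity theorem of Tits
\cite[Thm.~5.4]{hum90}. We include the textbook proof for completeness.

\begin{lemma}\label{lem:tits}
Let $g\in G$ and $a\in\Sigma$. Either $\Abs{ga}=\Abs{g}+1$ and
$\sigma_g(a)>0$, or $\Abs{ga}=\Abs{g}-1$ and $\sigma_g(a)<0$.
\end{lemma}

\begin{proof}
All relators have even length, so $\Abs{ga}=\Abs{g}\pm1$. Since
$\sigma_{ga}(a)=-\sigma_g(a)$, it suffices to derive $\sigma_g(a)>0$ from
$\Abs{ga}>\Abs{g}$. We use induction on $\Abs{g}$, the case $g=1$ being
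clear. Let $b$ be the last letter of a geodesic for $g$; then $b\neq a$.
Choose a geodesic $hv$ for $g$ with $v\in\{a,b\}^*$ as long as possible.
Then $k=|v|\geq1$, and no geodesic for $h$ ends in $a$ or $b$. By
induction, $\sigma_h(a)>0$ and $\sigma_h(b)>0$.

Put $m=m_{ab}$. The word $va$ is a geodesic. So it is alternating, and
$k+1\leq m$, because for finite $m$ an alternating word of length $m+1$
equals one of length $m-1$. Let $s_j=\sin(j\pi/m)/\sin(\pi/m)$, or $s_j=j$
if $m=\infty$. The recurrence $s_{j+1}=2\cos(\pi/m)s_j-s_{j-1}$ shows by
induction on $k$ that $\sigma_v(a)=s_{k+1}x+s_k y$, where $x$ is the first
letter of $va$ and $\{x,y\}=\{a,b\}$. Both coefficients are nonnegative,
so $\sigma_g(a)=\sigma_h(\sigma_v(a))>0$.
\qed
\end{proof}

For an arbitrary word $w=a_1\cdots a_n$ and a root $\beta$ put
\[
  \beta_i=\sigma_{a_1\cdots a_{i-1}}(a_i), \qquad
  c_w(\beta)=\#\{\,i \mid \beta_i=\beta\,\}-\#\{\,i \mid \beta_i=-\beta\,\},
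\]
where $1\leq i\leq n$. Geometrically, $c_w(\beta)$ is the signed number of
times that the path $w$ crosses the wall of $\beta$.

\begin{lemma}\label{lem:cross}
Let $u$ be a geodesic prefix for $w$ and let $a\in\Sigma$. Then $ua$ is a
geodesic prefix for $w$ if and only if $c_w(\sigma_u(a))=1$.
\end{lemma}

\begin{proof}
Let $\beta=\sigma_u(a)$ and
$\gamma_i=\sigma_{a_1\cdots a_i}^{-1}(\beta)$ for $0\leq i\leq n$. Each
$\gamma_i$ is a root, hence positive or negative by Lemma~\ref{lem:tits}.
We have $\gamma_i=\sigma_{a_i}(\gamma_{i-1})$, and $\sigma_{a_i}$ alters
only the $a_i$-coordinate. So the sign changes in step $i$ exactly when
$\gamma_{i-1}$ is a multiple of $a_i$. As
$\langle\gamma_{i-1},\gamma_{i-1}\rangle=1$, this means
$\gamma_{i-1}=\pm a_i$, that is, $\beta=\pm\beta_i$. The change is from
positive to negative if $\beta=\beta_i$, and from negative to positive if
$\beta=-\beta_i$. The two kinds of change alternate. Hence $c_w(\beta)=1$
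if and only if
\[
  \gamma_0=\sigma_u(a)>0 \quad\text{and}\quad
  \gamma_n=\sigma_{w^{-1}u}(a)<0 .
\]
By Lemma~\ref{lem:tits} these two conditions say that
\[
  \Abs{ua}=\Abs{u}+1 \quad\text{and}\quad
  \Abs{w^{-1}ua}=\Abs{w^{-1}u}-1 .
\]
By \eqref{eq:prefix}, the second one holds if and only if $ua$ is a
geodesic prefix for $w$. In that case $u$ and $ua$ are geodesics, so the
first one holds too.
\qed
\end{proof}

\subsection{Computing the shortlex normal form}

\begin{theorem}\label{thm:cox}
For every fixed Coxeter group and every linear order on its finite set
$\Sigma$ of Coxeter generators, the map $w\mapsto\nf(w)$ is computable in
logspace.
\end{theorem}

\begin{proof}
On input $w=a_1\cdots a_n$ run the following algorithm, in which $U$ and
$V$ are $\Sigma\times\Sigma$ matrices.
\begin{tabbing}
\hspace*{.5cm}\=\hspace*{.5cm}\=\hspace*{.5cm}\=\kill
$U:=\id$\\
$(*)$ {\bf for} $a\in\Sigma$ in increasing order {\bf do}\\
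\>\> $c:=0$;\ \ $V:=\id$\\
\>\> {\bf for} $i=1$ {\bf to} $n$ {\bf do}\\
\>\>\> {\bf if} $V(a_i)=U(a)$ {\bf then} $c:=c+1$\\
\>\>\> {\bf if} $V(a_i)=-U(a)$ {\bf then} $c:=c-1$\\
\>\>\> $V:=V\sigma_{a_i}$\\
\>\> {\bf endfor}\\
\>\> {\bf if} $c=1$ {\bf then} (print $a$;\ \ $U:=U\sigma_a$;\ \
     restart at $(*)$)\\
\> {\bf endfor}
\end{tabbing}
If $u$ is the word printed so far, then $U=\sigma_u$, and the inner loop
computes $c=c_w(\sigma_u(a))$. By Lemma~\ref{lem:cross} the algorithm
follows the greedy rule. So it prints $\nf(w)$ and stops, after at most
$(n+1)|\Sigma|$ scans of the input.

It remains to see that this is a register program. All matrix entries lie
in the ring $R\subseteq\R$ generated by the numbers $2\cos(\pi/m_{ab})$.
In the right-angled case $R=\Z$. In general, each of these finitely many
numbers is a sum $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity, hence an
algebraic integer. So the additive group of $R$ is finitely generated and
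torsion-free, and we may identify it with $\Z^d$ for a constant $d$. Store
each entry of $U$ and $V$ in $d$ registers. Multiplication by one of the
fixed matrices $\sigma_a$ is then a fixed $\Z$-linear map, which takes a
constant number of additions and subtractions. Comparing two columns takes
a constant number of tests for zero. The counter $c$ is another register,
and $i$ is the position of the input head. The program makes $\Oh(n^2)$
steps, and Lemma~\ref{lem:sim} applies.
\qed
\end{proof}

\begin{corollary}\label{cor:count}
In every fixed Coxeter group one can compute in logspace the geodesic length
$\Abs{w}$, the set of letters occurring in $\nf(w)$, and the Parikh-image of
$\nf(w)$, that is, the number of occurrences of each letter.
\end{corollary}

\begin{proof}
Run the logspace machine of Theorem~\ref{thm:cox}, and count the letters
instead of printing them.
\qed
\end{proof}

Any two geodesics for the same element are connected by braid moves
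\cite[Thm.~3.3.1]{bb05}. These moves preserve the set of letters and, in an
even Coxeter group, the Parikh-image. So the corollary also gives the
alphabet of every geodesic for $w$ and, in the even case, its Parikh-image.

\section{Graph groups}\label{sec:graph}

Let $(\Sigma,I)$ be a finite undirected graph without loops. Let
$\Gamma=\Sigma\cup\ov\Sigma$, where $\ov\Sigma$ is a disjoint copy of
$\Sigma$ and $\ov{\ov a}=a$. Fix any linear order on $\Gamma$. Let
$I_\Gamma$ consist of the pairs $(x,y)$ with $x\in\{a,\ov a\}$ and
$y\in\{b,\ov b\}$ for some $(a,b)\in I$. Consider the monoid presentations
\begin{align*}
  G &= \Gamma^*/\{\,x\ov x=1 \ (x\in\Gamma),\quad
        xy=yx \ ((x,y)\in I_\Gamma)\,\},\\
  C &= \Gamma^*/\{\,xx=1 \ (x\in\Gamma),\quad
        xy=yx \ ((x,y)\in I_\Gamma)\,\}.
\end{align*}
Then $G$ is the \emph{graph group} of $(\Sigma,I)$, and $C$ is a
right-angled Coxeter group. They have isomorphic Cayley graphs
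(cf.~\cite{dj00}), just as $\Z$ and the infinite dihedral group do. We
write down an isomorphism.

For $x\in\Gamma$ let $\tau_x$ be the permutation of $\Gamma$ that exchanges
$x$ and $\ov x$ and fixes all other letters. These involutions commute. For
a word $u=x_1\cdots x_n$ put $\tau_u=\tau_{x_1}\cdots\tau_{x_n}$. Define
$\theta:\Gamma^*\to\Gamma^*$ by sending the empty word to itself and
\[
  \theta(ux)=\theta(u)\,\tau_u(x) \qquad (u\in\Gamma^*,\ x\in\Gamma).
\]

\begin{lemma}\label{lem:theta}
We have $u=v$ in $G$ if and only if $\theta(u)=\theta(v)$ in $C$. Moreover,
$u$ is a geodesic prefix for $w$ in $G$ if and only if $\theta(u)$ is a
geodesic prefix for $\theta(w)$ in $C$.
\end{lemma}

\begin{proof}
The map $\theta$ only adds or removes bars. Hence
$\tau_{\theta(u)}=\tau_u$, and $\theta$ is its own inverse. Consider two
adjacent letters $x,x'$ of a word, and write $\theta(sxx't)=s'yy't'$ with
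$|s'|=|s|$. Thus $y=\tau_s(x)$ and $y'=\tau_s\tau_x(x')$.
\begin{itemize}
\item We have $x'=\ov x$ if and only if $y'=y$. In this case
$\tau_{xx'}=\id$, so $\theta(st)=s't'$.
\item We have $(x,x')\in I_\Gamma$ if and only if $(y,y')\in I_\Gamma$. In
this case $\tau_x$ fixes $x'$ and $\tau_{x'}$ fixes $x$, so
$\theta(sx'xt)=s'y'yt'$.
\end{itemize}
So two words differ by one defining relation of $G$ if and only if their
images differ by one defining relation of $C$. This proves the first claim.
The second follows because $\theta$ and its inverse preserve lengths and
prefixes.
\qed
\end{proof}

\begin{theorem}\label{thm:graph}
For every fixed graph group and every linear order on $\Gamma$, the map
$w\mapsto\nf(w)$ is computable in logspace.
\end{theorem}

\begin{proof}
Let $u$ be a geodesic prefix for $w$ in $G$ and let $x\in\Gamma$. By
Lemma~\ref{lem:theta}, and by Lemma~\ref{lem:cross} applied to $C$, the
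word $ux$ is a geodesic prefix for $w$ if and only if
\[
  c_{\theta(w)}\bigl(\sigma_{\theta(u)}(a)\bigr)=1,
  \qquad\text{where } a=\tau_u(x).
\]
So we use the program from Theorem~\ref{thm:cox} for $C$, with
$U=\sigma_{\theta(u)}$ for the word $u$ printed so far. It tries the letters
$x\in\Gamma$ in increasing order and runs the inner loop on $\theta(w)$
with $a=\tau_u(x)$. On success it prints $x$, multiplies $U$ by $\sigma_a$,
and restarts. The finite control stores $\tau_u$. It also produces the
letters of $\theta(w)$ during each scan, by storing the permutation $\tau$
of the prefix of $w$ already read. This register program follows the greedy
rule for $G$ and makes $\Oh(n^2)$ steps, so Lemma~\ref{lem:sim} applies.
\qed
\end{proof}

\section{Concluding remarks and open problems}

Theorems~\ref{thm:cox} and~\ref{thm:graph} contain the normal form theorem
of \cite{dkl12}, and Corollary~\ref{cor:count} contains its results on
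general and even Coxeter groups. That paper also applies normal forms in
graph groups to the word problem of free partially commutative inverse
monoids. The application uses only the statement of
Theorem~\ref{thm:graph} and not its proof, so it carries over unchanged.

Our argument depends on a linear representation. It does not replace the
transfer theorems of \cite{dk16} for graph products of arbitrary groups,
and it does not address the questions about hyperbolic and automatic groups
raised in \cite{dkl12}. The greedy rule is also sequential, so it gives no
bound below logspace. It would be interesting to know whether, in every
Coxeter group, shortlex normal forms can be computed by constant depth
threshold circuits with oracle gates for the word problem.

\end{document}
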